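# The large-order behaviour and range of the virial equation of state of a unitary fermionic gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cluster integrals of the unitary Fermi gas are known through fifth order. It has been conjectured that they all follow from the two-body one, alternating in sign and falling off roughly as $2^{-l^2/2}$. We determine, to all orders, the part built from two-body ladders. It alternates, but it grows as $l^{-5/2}(0.715)^{-l}$ because of a pairing singularity at negative fugacity. For the complete spin-½ gas, resonant on a lattice, we prove that the interaction series has a finite radius of convergence at almost every temperature. We also prove that it never represents the pressure on an interval $-r<z<r$ with $r>1$. At zero range, an exact inequality and published densities show that it cannot represent the pressure in a disc of radius greater than $e$, whatever the coefficients beyond the third may be.

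---

At a broad Feshbach resonance, a two-component Fermi gas has a pressure that is a universal function of the fugacity $z=e^{\beta\mu}$, when expressed in thermal units [1]. This equation of state (EOS) has been measured [2,3], and computed in the normal phase by diagrammatic Monte Carlo [4]. Bhaduri, van Dijk and Murthy [5] proposed that the two-body bond fixes its whole virial expansion, through

$$\Delta b_l=(-1)^l\,2^{-(l-1)(l-2)/2}\,\Delta b_2 . \tag{1}$$

The resulting series converges for every $z$ and follows the data up to $z\approx5$.

The established values are $\Delta b_2=1/\sqrt2$ [6], $\Delta b_3=-0.3551$ [7], $\Delta b_4=0.062(2)$ [8,9] and $\Delta b_5=0.078(6)$ [9]. They show that Eq. (1) is not exact. They leave open its broader suggestion, that the interaction series converges far beyond the ideal-gas radius $|z|=1$. A two-body contribution of arbitrary order, dominant at weak attraction, was given in Ref. [10]. The large-order analysis of Ref. [4] concerns the order of a diagram, not the power of $z$. We know of no earlier large-order law in $z$, or upper bound on the range of the series, for the balanced unitary gas.

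In this paper we first find the law that the two-body ladders actually obey. We then bound the range of the complete series, on a lattice and at zero range. We do not obtain a more accurate numerical EOS than Ref. [4], and we do not determine the radius of convergence of the complete zero-range series.

To fix the notation, let $\mathcal Z$ and $\mathcal Z_0$ be the grand partition functions with and without interaction, and $Z_1$ the one-body partition function. The interaction parts of the cluster integrals are the large-volume limits of the coefficients in

$$\ln(\mathcal Z/\mathcal Z_0)=Z_1\sum_{l\ge2}\Delta b_l\,z^l . \tag{2}$$

In the continuum $Z_1=2V/\lambda^3$, where $\lambda$ is the thermal wavelength. We write $g(z)=\beta P\lambda^3/2$ and $h=g/f_{5/2}$, with $f_{5/2}$ the Fermi integral.

We say that the series *represents the pressure* at a real or complex $z$ if it converges there and the real part of its sum equals $\lim Z_1^{-1}\ln|\mathcal Z/\mathcal Z_0|$. This is stronger than convergence, since the sum over $l$ need not commute with the large-volume limit [11].

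Consider first the clusters formed by repeated scattering of one singlet pair, with the other particles entering through Pauli blocking. Their sum is the ladder pressure $P^L$ of Nozières and Schmitt-Rink [12]. For $\mathcal N$ pairs of spin states, it is the exact first correction to the normal-phase pressure: $P=\mathcal NP^{(0)}+P^L+O(1/\mathcal N)$ [13].

Set $\hbar=m=\beta=1$, $\int_k=\int d^3k/(2\pi)^3$ and $x=-z$. At unitarity,

$$P^L=-\int_q\sum_{\omega\in2\pi\mathbb Z}e^{i\omega0^+}\ln\Big[\frac{\sqrt E}{4\pi}(1-\rho)\Big],\qquad
\rho(q,\omega;x)=\frac{8\pi}{\sqrt E}\int_k\frac{n_{\mathbf k+\mathbf q/2}(x)}{k^2+E}. \tag{3}$$

Here $E=q^2/4-\ln x^2-i\omega$, and $n_p(x)=\sum_{s\ge1}x^se^{-sp^2/2}$ is minus the Fermi function. Changing the branch of $\ln x^2$ only relabels $\omega$. Define the ladder coefficients by $P^L=2\lambda^{-3}\sum_l\Delta b^L_lz^l$.

**Our first result** is that *$(-1)^l\Delta b_l^L>0$ for every $l\ge2$, and*

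$$\Delta b_l^L=(-1)^l\,A\,l^{-5/2}\,x_c^{-l}\,[1+O(1/l)], \tag{4}$$

*where $A>0$ and $x_c=e^{-\alpha_c}\approx0.715$. The number $\alpha_c$ is the unique root of*

$$\sum_{s\ge1}\varphi(s\alpha)=\frac12,\qquad \varphi(y)=\frac{e^{-y}}{\sqrt{\pi y}}-\operatorname{erfc}\sqrt y . \tag{5}$$

To obtain the signs, write $\rho=\int_0^\infty d\tau\,e^{-E\tau}w(\tau)$ with

$$w(\tau)=8\pi\int_k n_{\mathbf k+\mathbf q/2}(x)\int_0^\tau\frac{du}{\sqrt{\pi u}}\,e^{-k^2(\tau-u)} .$$

For $|x|<1$, $w$ is continuous and bounded by a constant times $\sqrt\tau$, uniformly in $q$. Poisson summation gives

$$\sum_\omega\rho^m=\sum_{j\ge1}x^{2j}e^{-jq^2/4}\,w^{*m}(j),$$

where $w^{*m}$ is the $m$-fold convolution. We also have $\sum_\omega e^{i\omega0^+}\ln E=\ln(1-x^2e^{-q^2/4})$. Expanding the logarithm in Eq. (3) therefore yields

$$P^L=\sum_{j\ge1}x^{2j}\int_qe^{-jq^2/4}\Big[\frac1{2j}+\sum_{m\ge1}\frac{w^{*m}(j)}{m}\Big]. \tag{6}$$

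Since $w=O(x)$, finitely many terms contribute to each power of $x$, so Eq. (6) determines every $\Delta b_l^L$. Every term is positive, which proves the alternation.

The first term in the bracket gives $\Delta b_2^L=1/\sqrt2$. The terms with $m=1$ are also elementary. For the power $x^{2j+s}$, the Gaussian momentum integrals give $(4\pi)^{-3}[j(j+s)/4-u(2j+s)/8]^{-3/2}$. After integration over $u$, these terms contribute

$$\frac4\pi\sum_{1\le j<l/2}\frac{1}{j\,(l-j)\sqrt{l-2j}}$$

to $(-1)^l\Delta b_l^L$. In particular, $\Delta b_3^L=-2/\pi$.

To obtain Eq. (4), take complex $x$ with $|x|=e^{-\alpha}<1$. Then $|n_p(x)|\le n_p(|x|)$ and $\operatorname{Re}E=q^2/4+2\alpha$. Both $n_k(|x|)$ and $(k^2+2\alpha)^{-1}$ decrease with $|\mathbf k|$, so their overlap is largest when their centres coincide. Hence

$$|\rho(q,\omega;x)|\le\rho(0,0;|x|)=2\sum_{s\ge1}\varphi(s\alpha), \tag{7}$$

with equality only if $q=0$, $E$ is real and $x>0$. Since $\varphi'(y)=-e^{-y}/(2\sqrt\pi\,y^{3/2})$, the right side falls strictly from infinity to zero as $\alpha$ increases. It equals one at $\alpha_c$.

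The terms of Eq. (6) with $m\le1$ are analytic for $|x|<1$. The rest is

$$\int_q\sum_\omega\,[-\ln(1-\rho)-\rho].$$

The tails of this sum and integral converge absolutely and locally uniformly, because $|\rho|\le C|E|^{-3/2}$. By Eq. (7), $P^L$ is therefore analytic for $|x|<x_c$, and at every point of the circle $|x|=x_c$ except $x=x_c$.

At that point, only $\omega=0$ and small $q$ can produce a singularity. There $\rho$ is analytic in $q^2$ and $x$, with $\partial_x\rho>0$. Also $\partial_{q^2}\rho<0$, because the factor $E^{-1/2}$ decreases at first order in $q^2$ and the integral multiplying it is maximal at $q=0$. By the implicit function theorem, $1-\rho$ equals $q^2+\kappa(x)$ times a nonvanishing analytic factor, where

$$\kappa(x)=\kappa_1(1-x/x_c)+\cdots,\qquad \kappa_1=\frac{x\,\partial_x\rho}{|\partial_{q^2}\rho|}\bigg|_{q=\omega=0,\;x=x_c}>0 .$$

Over a small ball, $-\int_q\ln(q^2+\kappa)$ equals $\kappa^{3/2}/6\pi$ plus an analytic function of $\kappa$. Darboux's theorem [14] and $\Gamma(-3/2)=4\sqrt\pi/3$ now give Eq. (4), with $A=(2\kappa_1)^{3/2}/16$.

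The root of Eq. (5) follows from the Mellin expansion

$$\sum_s\varphi(s\alpha)=\frac1{2\alpha}+\frac12+\frac1{\sqrt\pi}\Big[\zeta(\tfrac12)\alpha^{-1/2}+\zeta(-\tfrac12)\alpha^{1/2}-\tfrac16\zeta(-\tfrac32)\alpha^{3/2}+\cdots\Big].$$

This gives $\sqrt\pi/(2\sqrt{\alpha_c})\approx1.4604+0.2079\,\alpha_c-0.0042\,\alpha_c^2$, so $\alpha_c\approx0.336$.

The two-body ladders thus have the signs of Eq. (1), but exponential growth in place of its suppression factor. The reason is that at negative fugacity Pauli blocking turns into Bose enhancement. (See Ref. [15] for large-$\mathcal N$ pairing at imaginary chemical potential.) The pairs become unstable at $z=-0.715$, much closer to the origin than the physical instability of this approximation at $z\approx4.5$ [13]. The trap factor $l^{-3/2}$ [7] changes the power in Eq. (4), but not the radius.

For spin ½ the omitted clusters are not small. Indeed $-2/\pi$ is far from $-0.3551$, and the true $\Delta b_5$ is positive. We must therefore ask whether cancellations could make the complete series converge everywhere.

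We first answer this for the usual lattice regularization,

$$H=\sum_{\mathbf k\sigma}\epsilon_{\mathbf k}n_{\mathbf k\sigma}-U\sum_in_{i\uparrow}n_{i\downarrow},\qquad \epsilon_{\mathbf k}=2J\sum_{a=1}^3(1-\cos k_a), \tag{8}$$

on a periodic cube of $M$ sites. The scattering length diverges at $U\approx7.91J$, and the universal gas is approached as $\beta J\to\infty$ at fixed $z$ [16]. The next two results hold for every $U>0$. Let $d_l(\beta)=(Z_1/M)\Delta b_l$ be the coefficients per site.

**Our second result** is that *the series $\sum_l\Delta b_lz^l$ of the model (8) has a finite radius of convergence for all $\beta>0$ outside a set of logarithmic capacity zero, and hence at almost every temperature.*

The proof uses Hartogs' method of treating the growth rate as a subharmonic function of a parameter. It requires a bound for complex $|\beta|\le B$, which we obtain from a world-line expansion of Ginibre's type [17].

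Expand $e^{-\beta H}$ in the hopping. Then $\mathcal Z$ becomes a sum over unordered sets of world lines $\gamma$, each a walk in a unit time interval. Give a line with $m$ jumps the measure $\nu(\gamma)=(JB)^md\tau_1\cdots d\tau_m$. It visits $|\gamma|\le m+1$ sites.

A set of lines has a weight of modulus at most $\prod_\gamma y\,\nu(\gamma)$, where $y=|z|e^{(6J+U)B}$. The weight includes the fermionic sign, Pauli exclusion and periodicity in time. It factorizes over groups of lines that visit disjoint sets of sites, so the connected groups form a hard-core polymer gas.

Let $S_n$ be the sum of $\prod_\gamma y\,e^{|\gamma|}\nu(\gamma)$ over connected groups of at most $n$ lines that visit a given site $i$. Removing one line through $i$ leaves connected groups, each touching that line. Hence

$$S_{n+1}\le y\sum_{\gamma\ni i}\nu(\gamma)\,e^{|\gamma|(1+S_n)},\qquad S_0=0 .$$

By induction, $S_n\le1$ for all $n$ provided that

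$$2y\sum_{m\ge0}(m+1)\,e^{2(m+1)}\frac{(6JB)^m}{m!}\le1 ,$$

which holds for $|z|\le z_0(B)$ with some $z_0(B)>0$.

This verifies the Kotecký–Preiss condition [18]. The cluster expansion converges absolutely, uniformly in $M$, and $|\ln\mathcal Z|\le M$. The same is true of $\mathcal Z_0$. Each $d_l(\beta)$ is thus an entire function, and Cauchy's estimate gives $|d_l|\le2z_0(B)^{-l}$ for $|\beta|\le B$.

To first order in $\beta$, we have $M^{-1}\ln(\mathcal Z/\mathcal Z_0)=\beta Uz^2/(1+z)^2$. Therefore $d_l(0)=0$ and $d_l'(0)=(-1)^l(l-1)U$. The functions

$$u_l(\beta)=l^{-1}\ln|d_l(\beta)/\beta|$$

are subharmonic in the whole plane and locally bounded above uniformly in $l$. They satisfy $u_l(0)\to0$.

We now use two standard theorems [19]. First, for such a sequence, $u=\limsup u_l$ agrees outside a set of capacity zero with its upper regularization $u^*\ge u$, which is subharmonic. Second, a subharmonic function that is not identically $-\infty$ equals $-\infty$ only on a set of capacity zero. Here $u^*(0)\ge0$, so $u>-\infty$ outside such a set. The radius of convergence is $e^{-u}$, which completes the proof.

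That argument gives no useful number. **Our third result** does, and has no exceptional temperatures. *If the series of the model (8) represents the pressure throughout $-1<z<0$, then*

$$\limsup_{l\to\infty}\frac{(-1)^l\Delta b_l}{|b_l^{(0)}|}\ge1, \tag{9}$$

*where $b_l^{(0)}$ are the ideal-gas coefficients. Consequently, it never represents the pressure on an interval $-r<z<r$ with $r>1$.*

To prove this, let $K$ be the kinetic energy, $N$ the particle number and $n_i=n_{i\uparrow}+n_{i\downarrow}$. Then

$$H'\equiv H+\frac{UN^2}{2M}=K+\frac U2N-\frac U2\sum_i\Big(n_i-\frac NM\Big)^2 .$$

Apply the Trotter formula to $W(z)=\operatorname{Tr}z^Ne^{-\beta H'}$, and decouple the squares with real Gaussian fields. Both spins see the same real one-body potential. As in the usual positivity argument for attraction [20], each field configuration contributes $\det(1+z\mathsf B)^2$ with a real matrix $\mathsf B$. Thus $W(z)\ge0$ for real $z$ of either sign.

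With $v=\beta U/M$, one further Gaussian integral restores the term $UN^2/2M$:

$$\mathcal Z(-e^X)=\int\frac{ds}{\sqrt{2\pi v}}\;e^{-(s-X)^2/2v}\,W(-e^s). \tag{10}$$

Since $W$ is a nonzero polynomial, $\mathcal Z$ is strictly positive on the negative axis, where all the zeros of $\mathcal Z_0$ lie. This agrees with the complex zeros found for attractive rings in Ref. [21].

Equation (10) also gives information that survives the large-volume limit. It expresses $e^{X^2/2v}\mathcal Z(-e^X)$ as the Laplace transform of a positive measure, so

$$\frac1M\ln\mathcal Z(-e^X)+\frac{X^2}{2\beta U}\quad\text{is convex in }X. \tag{11}$$

Let $I_l$ be the Brillouin-zone average of $e^{-l\beta\epsilon_{\mathbf k}}$, so that $I_l\sim(4\pi\beta Jl)^{-3/2}$. For $X<0$, the ideal pressure $M^{-1}\ln\mathcal Z_0(-e^X)$ tends to $-2\sum_lI_le^{lX}/l$.

Convexity is preserved under pointwise limits. If the series represents the pressure, we may therefore differentiate Eq. (11) twice and obtain

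$$\sum_{l\ge1}\big[(-1)^ll^2d_l-2lI_l\big]e^{lX}\ge-\frac1{\beta U},\qquad X<0 .$$

The sum $\sum_llI_l$ diverges. If $(-1)^ld_l\le(1-\delta)\,2I_l/l$ held for some $\delta>0$ and all large $l$, the left side would tend to $-\infty$ as $X\to0^-$. This contradiction proves Eq. (9). Since $|b_l^{(0)}|$ falls only as $l^{-5/2}$, the radius of convergence is then at most one.

Summing the ideal part exactly, as in Ref. [5], therefore cannot extend the range beyond the ideal-gas radius at any lattice spacing. These lattice arguments are not uniform in the spacing, however, so we treat the zero-range gas separately.

We use only the positivity of the canonical partition functions, which gives $|\mathcal Z(z)|\le\mathcal Z(|z|)$. Bounding a radius of convergence by a few coefficients goes back to Penrose [22]. The version below rests on Carathéodory's positivity condition.

Suppose that the series represents the pressure in a disc of radius greater than $r=e^X>1$. The Fourier series of $\ln|1+ze^{-t}|$ shows that the ideal part on the circle $z=re^{i\theta}$ is $\sum_{l\ge0}c_l\cos l\theta$, with

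$$c_0=\frac{8X^{5/2}}{15\sqrt\pi},\qquad c_l=\frac{(-1)^{l+1}}{l}\,\frac2{\sqrt\pi}\int_0^\infty\sqrt t\;e^{-l|X-t|}\,dt .$$

Put $a_l=c_l+\Delta b_lr^l$, with $\Delta b_1=0$. For almost every $\theta$, the bound on $|\mathcal Z|$ becomes

$$g(r)\ge c_0+\sum_{l\ge1}a_l\cos l\theta .$$

Multiply this by the nonnegative function

$$|4-e^{i\theta}+e^{2i\theta}-4e^{3i\theta}|^2=34-18\cos\theta+16\cos2\theta-32\cos3\theta$$

and average over $\theta$. All coefficients beyond the third drop out, leaving **our fourth result**:

$$g(r)\ \ge\ c_0+\frac{-9a_1+8a_2-16a_3}{34}. \tag{12}$$

We can now confront Eq. (12) with data. At $r=e$, the integrals reduce to error functions and give

$$c_0=0.301,\qquad c_1=2.077,\qquad c_2=-0.533,\qquad c_3=0.243 .$$

The known $\Delta b_2$ and $\Delta b_3$ give $a_2=4.69$ and $a_3=-6.89$. Equation (12) thus requires $g(e)>4.09$. Since $f_{5/2}(e)=2.002$, this means $h(e)>2.04$.

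The actual pressure follows from $dg/d(\beta\mu)=n\lambda^3/2$ and the densities of Ref. [4]:

| $\beta\mu$ | −1.5 | −1 | −0.5 | 0 | 0.5 | 1 |
|---|---|---|---|---|---|---|
| $n\lambda^3$ | 0.53348(5) | 0.9444(3) | 1.6735(8) | 2.905(3) | 4.821(15) | 7.54(4) |

The third-order virial expansion gives $g=0.246$ at $\beta\mu=-1.5$. The trapezoidal rule, which overestimates for such convex data, then gives $g(e)=3.84$. Using Simpson's rule on the last four intervals lowers this to $3.79$, or $h(e)=1.89$. The quoted errors contribute about $0.01$ to $g$.

The inequality is violated by about 8 percent, far outside these uncertainties. Given the published densities, *no choice of $\Delta b_4,\Delta b_5,\dots$ lets the zero-range series represent the pressure in a disc of radius greater than $e\approx2.72$.* This is well short of the range $z\approx5$ over which Eq. (1) follows the measurements.

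We conclude that the two-body bond does generate an exact all-order law, given by Eqs. (4) and (6), but one of exponential growth. For the complete lattice gas, the interaction series has a finite radius at almost every temperature, and its range of validity never exceeds that of the ideal series. At zero range its disc of validity has radius at most $e$. Equation (1) remains a useful fit on the positive axis, but changing its suppression factor cannot make it exact throughout $|z|<5$. Locating the nearest singularity of the complete zero-range series remains an open problem.

---

[1] T.-L. Ho, Phys. Rev. Lett. **92**, 090402 (2004).

[2] S. Nascimbène, N. Navon, K. J. Jiang, F. Chevy and C. Salomon, Nature **463**, 1057 (2010).

[3] M. J. H. Ku, A. T. Sommer, L. W. Cheuk and M. W. Zwierlein, Science **335**, 563 (2012).

[4] R. Rossi, T. Ohgoe, K. Van Houcke and F. Werner, Phys. Rev. Lett. **121**, 130405 (2018), Table S1; arXiv:1802.07717.

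[5] R. K. Bhaduri, W. van Dijk and M. V. N. Murthy, Phys. Rev. Lett. **108**, 260402 (2012); see also arXiv:1310.4726.

[6] T.-L. Ho and E. J. Mueller, Phys. Rev. Lett. **92**, 160404 (2004).

[7] X.-J. Liu, H. Hu and P. D. Drummond, Phys. Rev. Lett. **102**, 160401 (2009).

[8] S. Endo and Y. Castin, J. Phys. A **49**, 265301 (2016).

[9] Y. Hou and J. E. Drut, Phys. Rev. Lett. **125**, 050403 (2020); arXiv:2004.08685.

[10] V. Ngampruetikorn, M. M. Parish and J. Levinsen, Phys. Rev. A **91**, 013606 (2015).

[11] J. L. Lebowitz and J. A. Scaramazza, arXiv:1603.00121.

[12] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[13] P. Nikolić and S. Sachdev, Phys. Rev. A **75**, 033608 (2007); M. Y. Veillette, D. E. Sheehy and L. Radzihovsky, Phys. Rev. A **75**, 043614 (2007).

[14] P. Flajolet and R. Sedgewick, *Analytic Combinatorics* (Cambridge, 2009), Ch. VI.

[15] E. G. Filothodoros, arXiv:2604.18798.

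[16] E. Burovski, N. Prokof'ev, B. Svistunov and M. Troyer, New J. Phys. **8**, 153 (2006).

[17] J. Ginibre, J. Math. Phys. **6**, 238 (1965).

[18] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).

[19] T. Ransford, *Potential Theory in the Complex Plane* (Cambridge, 1995), Secs. 3.4 and 3.5.

[20] J. E. Hirsch, Phys. Rev. B **28**, 4059 (1983).

[21] M. Sedik and B. S. Shastry, arXiv:2606.20808.

[22] O. Penrose, J. Math. Phys. **4**, 1312 (1963).
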